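\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\CH}{\mathbb{C}\mathrm{H}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\TT}{\mathfrak{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}
\allowdisplaybreaks

\begin{document}
\title[Sharp scalar curvature rigidity of $\CH^m$]{Sharp scalar curvature rigidity of complex hyperbolic space among almost Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An almost Hermitian spin manifold of complex dimension $m\geq 2$ which is strongly asymptotic to $\CH^m$ and satisfies $\scal\geq -4m(m+1)+2|\dd^*\Omega|$ is the complex hyperbolic space. Both the constant $2$ and the decay rate are optimal. Of the error terms in the rigidity theorems of M.~Listing only the Lee form remains, and in even dimensions no auxiliary line bundle is needed. We also improve the spin$^c$ versions of these theorems.
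\end{abstract}
\maketitle

\section{Introduction}
Witten's spinor method \cite{Wit} gives scalar curvature rigidity of real hyperbolic space (cf.~\cite{MinO,AnDa}). For K\"ahler manifolds asymptotic to $\CH^m$, rigidity is due to M.~Herzlich \cite{He} if $m$ is odd and to H.~Boualem and M.~Herzlich \cite{BoHe} if $m$ is even, and D.~Maerten and V.~Minerbe \cite{MaMi} proved a positive mass theorem. For even $m$ the Killing spinors of the model are twisted by a line bundle, which leads to a different topological hypothesis.

M.~Listing \cite{Li1,Li2} extended the rigidity statements to almost Hermitian manifolds. For even $m$ he takes a spin$^c$ connection whose curvature $\omega$ is a $(1,1)$--form asymptotic to $2\Omega$, and he requires
\begin{equation}\label{listing}
\scal\geq -4m(m+1)+c_1|\dd^*\Omega|+c_2\bigl(|\mathcal D'\Omega|+|\mathcal D''\Omega|\bigr)+2|\omega-2\Omega| .
\end{equation}
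Here $\Omega=g(J\cdot,\cdot)$ (opposite in sign to his), $\mathcal D'+\mathcal D''$ is the type decomposition of $\dd+\dd^*$, and
\[
c_1=\frac{2(m+1)}{\sqrt{m^2-1}},\qquad c_2=2\Bigl(m+1-\sqrt{m^2-1}+\frac{2}{\sqrt{m^2-1}}\Bigr).
\]
We know of no later improvement in the non--K\"ahler case. For Euclidean ends, almost K\"ahler and Hermitian mass formulas were recently found by P.~Ghosh \cite{Gh1,Gh2}.

Some error term is unavoidable: $\CH^m$ is not static, so its scalar curvature can be raised on a compact set (cf.~\cite{Cor}). We determine the sharp one.

\begin{defn}\label{def}
Let $(\CH^m,g_0,J_0)$ have holomorphic sectional curvature $-4$, and let $r$ be the distance from its origin. A connected almost Hermitian manifold $(M,g,J)$ is \emph{strongly asymptotically complex hyperbolic} if the complement $E$ of a compact set is identified with the exterior of a ball in $\CH^m$, and the positive symmetric endomorphism $A$ with $g(A\cdot,A\cdot)=g_0$ satisfies
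\begin{equation}\label{decay}
|A-\mathrm{Id}|+|\nabla^0A|+|J-J_0|=o(e^{-2(m+1)r}).
\end{equation}
\end{defn}

This is weaker than the decay $O(e^{-2(m+1+\epsilon)r})$ of \cite{Li2}. For a form $\beta$ we write $\|\beta\|$ for the operator norm of Clifford multiplication by $\beta$. The curvature $\omega$ of a spin$^c$ connection is normalized so that it contributes $\frac{\ii}{2}\omega\cdot$ to the Lichnerowicz formula.

\begin{thm}\label{main}
Let $(M,g,J)$ be a complete almost Hermitian manifold of complex dimension $m\geq2$ which is strongly asymptotically complex hyperbolic. If $M$ is spin and
\begin{equation}\label{ineq}
\scal\geq -4m(m+1)+2|\dd^*\Omega| ,
\end{equation}
then $(M,g,J)$ is K\"ahler and holomorphically isometric to $\CH^m$. The same holds without the spin assumption if there is a spin$^c$ connection with curvature $\omega=o(e^{-2(m+1)r})$ such that
\[
\scal\geq -4m(m+1)+2|\dd^*\Omega|+2\|\omega\| .
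\]
\end{thm}

The codifferential of $\Omega$ vanishes, for instance, on almost K\"ahler and on balanced Hermitian manifolds.

\begin{cor}
A complete, strongly asymptotically complex hyperbolic spin manifold with $m\geq 2$, $\dd^*\Omega=0$ and $\scal\geq-4m(m+1)$ is $\CH^m$.
\end{cor}

\begin{prop}\label{sharp}
For every $m\geq2$ there are complete Hermitian structures on $\mathbb R^{2m}$, not isometric to $\CH^m$, of each of the following kinds.
\begin{enumerate}
\item[(i)] Given $c<2$, the structure agrees with $\CH^m$ outside a compact set and $\scal\geq-4m(m+1)+c|\dd^*\Omega|$.
\item[(ii)] It satisfies (\ref{ineq}), and (\ref{decay}) holds with $O$ in place of $o$.
\end{enumerate}
\end{prop}

For even $m$ and non--spin $M$, the line bundles of Theorem \ref{main} and of \cite{Li2} behave differently at infinity. The latter are covered by the next result.

\begin{thm}\label{twisted}
Let $(M,g,J)$ be complete and strongly asymptotically complex hyperbolic, with $m\geq2$ even. Suppose the curvature of a spin$^c$ connection satisfies $\omega-2\Omega=o(e^{-2(m+1)r})$ and
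\[
\scal\geq-4m(m+1)+\frac{2m|\dd^*\Omega|+2\|\dd\Omega\|}{\sqrt{m^2-1}}+2\|\omega-2\Omega\| .
\]
Then $(M,g,J)$ is K\"ahler and holomorphically isometric to $\CH^m$.
\end{thm}

The norms in (\ref{listing}) are used in \cite{Li2} as upper bounds for operator norms, and $\dd\Omega\cdot$ is the selfadjoint part of $(\mathcal D'\Omega+\mathcal D''\Omega)\cdot$. Hence Theorem \ref{twisted} contains the main theorem of \cite{Li2}, with $c_2>2$ replaced by a constant of order $1/m$. We do not claim that Theorem \ref{twisted} is sharp, and we leave open whether (\ref{ineq}) alone suffices on non--spin manifolds.

The proof follows the Bochner technique of \cite{He,Li1,Li2}, with two changes. First, we never differentiate the eigenprojections of $\Omega$. The curvature term then becomes indefinite, and we compensate by a Hardy type divergence built from the spinor. Second, for even $m$ we twist the connection by a normalized current of the spinor itself. This replaces the line bundle and makes the Dirac equation semilinear.

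\section{Preliminaries}
We identify vectors with $1$--forms and sum repeated indices over an orthonormal frame $e_i$. For $2$--forms we put $g(\sigma,\sigma')=\sum_{i<j}\sigma_{ij}\sigma'_{ij}$ and $\sigma(X)=\sigma(X,\cdot)$. On the spinor bundle, $X\cdot X\cdot=-|X|^2$, and $\ip{\cdot,\cdot}$ is the \emph{real part} of the Hermitian product. Set
\[
k=\begin{cases}0,&m\text{ odd},\\1,&m\text{ even},\end{cases}\qquad t=\frac km,\qquad \tau=m+1,\qquad \hat\sigma=\ii\,\sigma\cdot{} .
\]
The eigenvalues of $\hat\Omega$ are $m,m-2,\dots,-m$. Let $\chi$ be the parallel chirality involution, with the sign for which $\chi=1$ where $\hat\Omega=k+1$. Superscripts $\pm$ denote components with respect to $\chi$. The endomorphisms
\begin{gather*}
a(X)=\ii X\cdot,\qquad b(X)=X\cdot\chi,\qquad \TT_X=\tfrac12\bigl(a(X)+b(JX)\bigr),\qquad w=1+t\chi,\\
K=\hat\Omega\chi,\qquad W=K-1-k\chi,\qquad Z=\chi W=\hat\Omega-\chi-k
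\end{gather*}
are selfadjoint. We write $a_i=a(e_i)$, and so on. Both $a_i$ and $b_i$ anticommute with $\chi$, and the Clifford relations give
\begin{equation}\label{cliff}
\begin{gathered}
\{a_i,a_j\}=\{b_i,b_j\}=2\delta_{ij},\qquad \{a(X),b(X)\}=0,\\
a_ib_j=b_ja_i=\widehat{e_i\wedge e_j}\,\chi\quad(i\neq j),\\
[a(X),\hat\sigma]=2\sigma(X)\cdot,\qquad \{a(X),\hat\sigma\chi\}=2b(\sigma(X)),\\
a_i\,\sigma(e_i)\cdot=-\sigma(e_i)\cdot a_i=2\hat\sigma,\qquad a_i\TT_i=\TT_i\TT_i=m+K .
\end{gathered}
\end{equation}
For a spinor $\psi\neq0$ and an endomorphism $B$ let $\ip B=\ip{B\psi,\psi}$. Define
\begin{gather*}
V=|\psi|^2,\quad s=\frac{\ip\chi}V,\quad Y_i=\frac{\ip{a_i}}V,\quad T_i=\frac{\ip{b_i}}V,\quad \xi_{ij}=\frac{\ip{a_i\psi,b_j\psi}}V,\\
y=|Y|,\quad D=1-y^2,\quad N=Y+JT,\quad n=g(N,Y),\quad \zeta=(1-a(Y))\psi .
\end{gather*}
Then $\xi$ is a $2$--form. Choose a unit vector $\nu$ with $Y=y\nu$. The involutions $a=a(\nu)$ and $b=b(J\nu)$ commute, and we put
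\[
G=\frac{|(a-b)\psi|^2}{4V}=\frac{1-\xi(\nu,J\nu)}2\in[0,1].
\]

\begin{lem}\label{alg}
Let $|\psi|=1$. Then $s^2+y^2\leq1$, $s^2+|T|^2\leq1$, and:
\begin{enumerate}
\item[(i)] $|\zeta|^2=D$, $\ip{\chi\zeta,\zeta}=sD$, $\ip{a_i\zeta,\psi}=0$, $\ip{a_i\zeta,\chi\psi}=-sY_i$, and $\ip{a_i\zeta,b_j\psi}=(\xi-Y\wedge T)_{ij}$ for $i\neq j$.
\item[(ii)] $N_i=-\ip{a_i\psi,W\psi}$, $\ip W=\ip{W\psi,\zeta}-n$, and $G\leq C(|W\psi|^2+|\zeta|^2)$ with $C=C(m)$.
\item[(iii)] $|n|\leq2G$, $n\geq-D/2$, $|N|^2\leq D+4G$ and $|N\wedge T|^2\leq D^2+4G$.
\end{enumerate}
\end{lem}
\begin{proof}
Pairwise anticommuting selfadjoint involutions $B_j$ satisfy $\sum\ip{B_j}^2\leq1$. This gives the first two inequalities. Part (i) follows by expanding with (\ref{cliff}). Part (ii) follows from $\{W,a(X)\}=2b(JX)-2a(X)$ and $|a\psi-\psi|^2=2(1-y)\leq2D$.

For (iii) note that $n=y\ip{a-b}\geq-y(1-y)\geq -D/2$, and that $|\ip{a-b}|\leq2G$ because $(1\mp a)(1\pm b)\geq0$. The component of $JN=JY-T$ along $J\nu$ is $\ip{a-b}$. Its part orthogonal to $\nu,J\nu$ has squared norm at most $1-(1-2G)^2$, since the corresponding $b(X)$ anticommute with $ab$. So $|N|^2\leq g(T,\nu)^2+4G$. Finally $g(T,\nu)^2\leq D$ as $\{a,b(\nu)\}=0$, and $|N\wedge T|^2\leq|N|^2-y^2g(T,\nu)^2$.
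\end{proof}

We only need those K\"ahlerian Killing spinors of the model (cf.~\cite{Kir,BoHe,MaMi}) which belong to points at infinity. In the ball model let
\[
h_p(z)=\frac{|1-z\cdot\bar p|}{\sqrt{1-|z|^2}}\leq e^r,\qquad p\in S^{2m-1}.
\]
The gradient $\nu$ of the Busemann function $\log h_p$ is a unit vector field with
\begin{equation}\label{busemann}
\nabla_X\nu=X-g(X,\nu)\nu+g(X,J\nu)J\nu .
\end{equation}

\begin{lem}\label{model}
On $\CH^m$ there is a spinor field $\psi$ with $|\psi|=h_p$, $Y=\nu$, $T=J\nu$, $\dd T=2\Omega$, $W\psi=\zeta=0$ and
\[
\nabla_X\psi+\tfrac{\ii k}2\,g(T,X)\psi=\TT_X\psi .
\]
Locally in $p$ it can be chosen to depend smoothly on $p$.
\end{lem}
\begin{proof}
Put $T=J\nu$. Then $\dd T=2\Omega$ by (\ref{busemann}). Complete $\nu,T$ to a left invariant unitary frame in horospherical coordinates. This frame is parallel along $\nu$. For its members $X,X'\perp\nu,T$ one has $\nabla_X\nu=X$, $\nabla_XT=\nabla_TX=JX$, $\nabla_T\nu=2T$ and $\nabla_XX'\in\mathrm{span}(\nu,T)$.

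Let $\Omega_H=\Omega-\nu\wedge T$. On the $k$--eigenspace of $\hat\Omega_H$ we have $\widehat{\nu\wedge T}=\chi$, hence $ab=1$ and $W=0$. Take a unit spinor $\phi$ in this eigenspace, constant in the frame, with $a\phi=b\phi=\phi$. Then $\TT_\nu\phi=\phi$, $\nabla_\nu\phi=0$ and
\[
\nabla_X\phi=\tfrac12(\nu\cdot X+T\cdot JX)\cdot\phi=\TT_X\phi,\qquad
\nabla_T\phi=(\nu\cdot T+\tfrac12\Omega_H)\cdot\phi=\TT_T\phi-\tfrac{\ii k}2\phi .
\]
So $\psi=h_p\phi$ works. To vary $p$, apply a local section of $\mathrm U(m)\to S^{2m-1}$.
\end{proof}

\section{Integrated Bochner--Weitzenb\"ock formula}
Let $\nabla'$ be any spin$^c$ connection, with curvature $\omega'$, and let $\Dir=a_i\nabla'_i$ be $\ii$ times its Dirac operator. For a spinor field $\psi$ put
\begin{gather*}
\eps_i=\nabla'_i\psi-\TT_i\psi,\qquad f=(\Dir-\tau-k\chi)\psi=a_i\eps_i+W\psi,\\
\Theta^2=|\eps|^2+|W\psi|^2+|\zeta|^2,\qquad \Lambda(\eps)_{ij}=\ip{e_j\cdot\eps_i-e_i\cdot\eps_j,\psi}.
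\end{gather*}
We write $\Div J=(\nabla_iJ)e_i$, so that $|\Div J|=|\dd^*\Omega|$.

\begin{prop}\label{basic}
Let $\sigma=\Omega+\rho$ be any $2$--form. The vector field
\[
F_i=\ip{w(\eps_i-a_if),\psi}-\tfrac t2\ip{a_i\psi,(Z+\hat\rho)\psi}
\]
satisfies
\begin{align*}
\Div F={}&\ip{w\eps,\eps}-\ip W-t\,g(\rho,\Lambda)+t\,g(\rho,\Omega)\ip\chi\\
&-\ip{(1-t\chi)f,f}-t\ip{f,(Z+\hat\rho)\psi}+P,
\end{align*}
where
\[
P=\bigl\langle w\bigl(\tfrac14\scal+m\tau+\tfrac12\hat\omega'-k\hat\sigma\bigr)\bigr\rangle-\tfrac12\ip{b(\Div J)}+\tfrac t2\ip{\dd\sigma\cdot{}} .
\]
\end{prop}
\begin{proof}
Inserting the definitions, we find
\[
F_i=\ip{w(\nabla'_i-a_i\Dir)\psi,\psi}+\bigl(\tau-\tfrac{1+t}2\bigr)\ip{a_i}-\tfrac12\ip{b(Je_i)}-\tfrac t2\ip{a_i\psi,\hat\sigma\psi}.
\]
By the Lichnerowicz formula and (\ref{cliff}), the divergences of the four brackets are
\begin{gather*}
\ip{w\nabla'\psi,\nabla'\psi}-\ip{(1-t\chi)\Dir\psi,\Dir\psi}+\ip{w(\tfrac14\scal+\tfrac12\hat\omega')},\qquad 2\ip{\Dir\psi,\psi},\\
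2\ip{\nabla'_i\psi,b(Je_i)\psi}+\ip{b(\Div J)},\qquad 2\ip{\Dir\psi,\hat\sigma\psi}+2\ip{\sigma(e_i)\cdot\nabla'_i\psi,\psi}-\ip{\dd\sigma\cdot{}} .
\end{gather*}
Thus $\Div F=P+I_0+tI_1$, where
\begin{align*}
I_0&=|\nabla'\psi|^2-|\Dir\psi|^2+(2\tau-1)\ip{\Dir\psi,\psi}-\ip{\nabla'_i\psi,b(Je_i)\psi}-m\tau V+k\ip{\hat\sigma}\\
&=|\eps|^2-|f+k\chi\psi|^2+\ip{1-K+k\hat\sigma}\\
&=|\eps|^2-|f|^2-\ip W-2k\ip{f,\chi\psi}+k\ip{Z+\hat\rho}.
\end{align*}
This settles the case $k=0$. For $k=1$, $I_1$ is the sum of the left hand sides of
\begin{align*}
\ip{\chi\nabla'\psi,\nabla'\psi}&=\ip{\chi\eps,\eps}-\ip{f,\chi\psi}+g(\Omega,\Lambda)-V-\tau\ip\chi,\\
\ip{\chi\Dir\psi,\Dir\psi}-\ip{\Dir\psi,\psi}-m\tau\ip\chi&=\ip{\chi f,f}+\ip{f,(2\tau\chi+1)\psi}+\tau V+\tau\ip\chi,\\
\ip{\chi\hat\sigma}-\ip{\Dir\psi,\hat\sigma\psi}&=-\ip{f,\hat\sigma\psi}-\tau\ip{\hat\sigma},\\
-\ip{\sigma(e_i)\cdot\nabla'_i\psi,\psi}&=-g(\sigma,\Lambda)+\ip{\hat\sigma}+g(\sigma,\Omega)\ip\chi .
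\end{align*}
These identities follow by substituting $\nabla'_i\psi=\eps_i+\TT_i\psi$ and $\Dir\psi=f+(\tau+\chi)\psi$. Since $\hat\sigma=1+\chi+Z+\hat\rho$,
\[
I_1=\ip{\chi\eps,\eps}+\ip{\chi f,f}-g(\rho,\Lambda)+g(\rho,\Omega)\ip\chi-m\ip{Z+\hat\rho}+\ip{f,(2m\chi-Z-\hat\rho)\psi}.
\]
The claim follows from $tm=1$.
\end{proof}

Let $\nabla^c$ be the connection given in the theorems (the spin connection, with $\omega=0$, in the spin case). We make the following choices.
\begin{enumerate}
\item[(I)] For Theorem \ref{main}: $\nabla'=\nabla^c+\frac{\ii k}2T$ and $\sigma=\frac12\dd T$, on the set $\{\psi\neq0\}$. Then $\omega'=\omega+2k\sigma$.
\item[(II)] For Theorem \ref{twisted}: $\nabla'=\nabla^c$ and $\sigma=\Omega$.
\end{enumerate}
The maps $\psi\mapsto T\otimes\psi$ and $\psi\mapsto\zeta$ are homogeneous of degree one and extend to Lipschitz maps across $\psi=0$. So $\eps$, $f$ and $\Theta$ are defined everywhere and are Lipschitz functions of $(\psi,\nabla^c\psi)$.

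Let $\lambda=\frac43$ if $m\geq3$ and $\lambda=\frac14$ if $m=2$. At a point where $V=1$ define
\begin{align*}
H&=(m-1+2D+ks)D+y^2(2G-n)-2y^2\ip{\eps_\nu,a\zeta},\\
Q_{\rm II}&=\ip{w\eps,\eps}-\ip W+\lambda H,\\
Q_{\rm I}&=Q_{\rm II}-t\,g(\rho,\Lambda)+t\ip{\eps_N,\chi\psi}-ts\ip{\eps_Y,\psi}+ts\bigl(s+D+\tfrac n2\bigr).
\end{align*}
Let $Q$ be $Q_{\rm I}$ or $Q_{\rm II}$, according to the case. We extend it homogeneously of degree two in $(\psi,\nabla^c\psi)$, and by zero where $\psi=0$.

\begin{prop}\label{integrated}
In either case $Q$ is a continuous function of $(\psi,\nabla^c\psi)$ for $\psi\ne0$, and $|Q|\leq C\Theta^2$. Under the scalar curvature bound of the respective theorem,
\[
\int_UQ\leq C\int_U|f|\,\Theta+C\int_{\partial U}|\psi|\,\Theta
\]
for all smooth $\psi$ and all compact smooth domains $U\subset M$. Here $C=C(m)$.
\end{prop}
\begin{proof}
For parallel selfadjoint $B$ we have $\nabla_i\ip B=2\ip{\eps_i,B\psi}+\ip{\{\TT_i,B\}}$. At a point where $V=1$ this gives (cf.~\cite{MaMi} for $\eps=0$)
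\begin{equation}\label{deriv}
\begin{aligned}
\nabla_iV&=2\ip{\eps_i,\psi}+(2Y-N)_i,\qquad\qquad \nabla_i(sV)=2\ip{\eps_i,\chi\psi},\\
\nabla_iY_j&=2\ip{\eps_i,(a_j-Y_j)\psi}+\delta_{ij}+\xi(e_j,Je_i)-(2Y-N)_iY_j,\\
\nabla_iT_j&=2\ip{\eps_i,(b_j-T_j)\psi}+\Omega_{ij}+\xi_{ij}-(2Y-N)_iT_j .
\end{aligned}
\end{equation}
In case (I) it follows that
\begin{equation}\label{rho}
\rho=\Pi(\eps)+\xi-Y\wedge T+\varpi,
\end{equation}
where $\varpi=\frac12N\wedge T$ and $\Pi(\eps)_{ij}=\ip{\eps_i,(b_j-T_j)\psi}-\ip{\eps_j,(b_i-T_i)\psi}$. The bound on $Q$ now follows from Lemma \ref{alg}. Continuity holds because $\nu$ enters $Q$ only through $Y=y\nu$.

We have $\Div(VY)=2(\tau+ks+\ip{f,\psi})$, and by (\ref{deriv})
\[
\tfrac12\nabla_Y(y^2)=y^2\bigl(2\ip{\eps_\nu,a\zeta}+2D-2G+n\bigr).
\]
Hence $\Div(\frac12DVY)=H+D\ip{f,\psi}$. In case (I) we also have $\Div(JT)=-g(T,\Div J)-2g(\sigma,\Omega)$, so that
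\[
\Div N=2\bigl(D+ks+\ip{f,\psi}-\ip{\eps_Y,\psi}-g(\rho,\Omega)\bigr)+n-g(T,\Div J).
\]
Put
\[
F_{\rm II}=F+\tfrac\lambda2DVY,\qquad F_{\rm I}=F+\tfrac\lambda2DVY+\tfrac t2sVN .
\]
These fields are bounded by $C|\psi|\Theta$. By Proposition \ref{basic}, and up to terms bounded by $C|f|\Theta$, their divergences are $Q_{\rm II}+P$ and $Q_{\rm I}+P_{\rm I}$ respectively, with
\[
P_{\rm I}=\bigl\langle w\bigl(\tfrac14\scal+m\tau+\tfrac12\hat\omega-\tfrac12g(T,\Div J)\bigr)\bigr\rangle .
\]
In case (I), $P_{\rm I}\geq0$ because $|T|\leq1$ and $w>0$ commutes with $\hat\omega$. In case (II), $P\geq0$ because every $B$ anticommuting with $\chi$ satisfies
\[
|\ip B|\leq\|B\|\sqrt{1-s^2}\,V\leq\|B\|\ip w/\sqrt{1-t^2} .
\]

Finally, both fields have the form $F^{(2)}(\psi)+F^{(1)}(\psi)\nabla^c\psi$, where $F^{(j)}$ is homogeneous of degree $j$ and smooth for $\psi\neq0$. Extended by zero they are locally Lipschitz, and their divergence vanishes almost everywhere on $\{\psi=0\}$. So the divergence theorem applies.
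\end{proof}

It remains to show that $Q\geq0$ when $f=0$. We start with the part which is quadratic in $\eps$.

\begin{lem}\label{quad}
For $|\psi|=1$ and every spinor valued $1$--form $\eps$,
\[
q(\eps):=\ip{w\eps,\eps}-t\,g(\Pi(\eps),\Lambda(\eps))\geq\bigl(1-\tfrac43t\bigr)|\eps|^2 .
\]
\end{lem}
\begin{proof}
Let $z(X)=2b(X)\psi^--g(T,X)\psi$. For a unit $2$--form $\beta$ we have $g(\beta,\Pi+\Lambda)=\ip{\eps_i,z(\beta(e_i))}$. Moreover
\[
|z(X)^+|^2+7|z(X)^-|^2=2(1-s)|X|^2+(2-3s)g(T,X)^2 .
\]
Since $\sum|\beta(e_i)|^2=2$ and $|\beta(T)|^2\leq1-s^2$, the sum of these numbers over $X=\beta(e_i)$ is at most $4(1-s)+\max(2-3s,0)(1-s^2)$. This is at most $6$ for $s\geq0$. For $s=-x\leq0$ it equals the concave function $6+7x-2x^2-3x^3$, whose tangent at $x=\frac23$ is at most $9$ on $[0,1]$. By the Cauchy--Schwarz inequality,
\[
g(\Pi,\Lambda)\leq\tfrac14|\Pi+\Lambda|^2\leq\tfrac9{28}\bigl(7|\eps^+|^2+|\eps^-|^2\bigr)\leq\tfrac73|\eps^+|^2+\tfrac13|\eps^-|^2 .\qedhere
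\]
\end{proof}

\begin{prop}\label{positive}
Let $|\psi|=1$ and $f=0$ at a point. Then $Q\geq0$ there, and $Q=0$ only if $\eps=0$ and $\zeta=0$.
\end{prop}

\begin{proof}[Proof for $m\geq3$]
Since $W\psi=-a_i\eps_i$, Lemma \ref{alg} gives $-\ip W=\ip{\eps_i,a_i\zeta}+n$. It also gives, for $0\leq\vartheta\leq\frac43$,
\begin{equation}\label{nG}
\vartheta n+\tfrac43y^2(2G-n)\geq\vartheta(2y^2G+Dn)\geq\vartheta\bigl(2y^2G-\tfrac12D^2\bigr).
\end{equation}

\emph{Case} (II). Here $m\geq4$ and $w\geq\frac34$. The term of $Q$ linear in $\eps$ is $\ip{\eps_i,a_i\zeta-\frac83y^2\nu_ia\zeta}$, and the second factor has squared norm at most $(2m+\frac{16}9)D$. Minimizing over $\eps$ we get
\[
Q\geq D\Bigl(\tfrac23m-\tfrac{52}{27}-\tfrac43\sqrt D+\tfrac{13}6D\Bigr)\geq\tfrac12D .
\]
If $D=0$, then $Q\geq\frac34|\eps|^2$.

\emph{Case} (I). Put $\tilde\eps_i=\eps_i+\frac12a_i\zeta$, and define a $2$--form $\eta$ by $g(\beta,\eta)=\ip{\zeta,\hat\beta\psi}$. By (\ref{cliff}), (\ref{rho}) and Lemma \ref{alg}(i),
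\[
\rho=\Pi(\tilde\eps)+\varpi,\qquad \Lambda(\eps)=\Lambda(\tilde\eps)+\eta .
\]
Substitution yields
\begin{equation}\label{shift}
Q=q(\tilde\eps)+\ip{\tilde\eps_i,\,tL_i-\tfrac83y^2\nu_ia\zeta}+Q_0,
\end{equation}
where
\begin{gather*}
Q_0=\tfrac56(m+ks)D+\tfrac43D^2+ts(s+D)+(1+ts)n+\tfrac43y^2(2G-n)-t\,g(\varpi,\eta),\\
L_i=o_i+\mu_i\psi+N_i\chi\psi+\varpi(e_i)\cdot\psi,\\
o_i=-\chi a_i\zeta-b(\eta(e_i))\psi,\qquad \mu_i=\eta(e_i,T)-sY_i .
\end{gather*}
If $m$ is odd, then $t=0$, and (\ref{nG}) gives $Q\geq(\frac56m-\frac{16}9)D\geq\frac12D$. For $D=0$ we have $Q\geq|\eps|^2$.

Now let $m\geq4$ be even. We compute $\sum|o_i|^2=2mD-2|\eta|^2$, $\ip{o_i,\psi}=-\mu_i$ and $\ip{o_i,\chi\psi}=0$. Hence
\[
\sum_i|o_i+\mu_i\psi+N_i\chi\psi|^2\leq2mD-|\mu|^2+2s\,g(\mu,N)+|N|^2\leq2mD+2|N|^2 .
\]
By Lemma \ref{alg}(iii), $|\varpi|^2\leq G+\frac14D^2$, and therefore
\begin{equation}\label{L}
|L|^2\leq\tfrac32(2mD+2|N|^2)+6|\varpi|^2\leq3(m+1)D+18G+\tfrac32D^2 .
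\end{equation}
Furthermore
\[
\ip{a\zeta,L_\nu}=sD-sn+g(\nu\wedge\varpi(\nu),\eta)-\ip{a\zeta,b(\eta(\nu))\psi}.
\]
The last term is at most $D|\eta(\nu)|\leq D^{3/2}$ in absolute value. Indeed $a\zeta=(a-y)\psi$, the endomorphism $b(\eta(\nu))$ commutes with $a$, and the components of $\psi$ with $a=\pm1$ have squared norms $\frac12(1\pm y)$.

By Lemma \ref{quad}, $q(\tilde\eps)\geq\frac23|\tilde\eps|^2$. Minimizing (\ref{shift}) over $\tilde\eps$ gives
\begin{align*}
Q\geq{}&\bigl[\tfrac56mD+ts^2+\kappa sD\bigr]+\bigl[\tfrac43D^2-\tfrac83y^4D\bigr]+\bigl[\vartheta n+\tfrac43y^2(2G-n)\bigr]\\
&-t\,g(\varpi',\eta)-\tfrac38t^2|L|^2-\tfrac12D^{3/2},
\end{align*}
with $\kappa=\frac56+t+2ty^2$, $\vartheta=1+ts(1-2y^2)\in[\frac34,\frac54]$ and $\varpi'=\varpi-2y^2\nu\wedge\varpi(\nu)$. The form $\varpi'$ is the image of $\varpi$ under the contraction $X\mapsto X-2y^2g(X,\nu)\nu$. So it is decomposable and $|g(\varpi',\eta)|\leq\sqrt D\,|\varpi|$. Using $s^2\leq D$, $t\leq\frac14$, (\ref{nG}) and (\ref{L}), we bound the first five terms:
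\begin{align*}
\tfrac56mD+ts^2+\kappa sD&\geq\tfrac{10}3D+\tfrac14s^2+\kappa sD\geq\tfrac{10}3D-\bigl(\tfrac{169}{144}+\tfrac43y^2\bigr)D^2,\\
\tfrac43D^2-\tfrac83y^4D&=-\tfrac83D+\bigl(4+\tfrac83y^2\bigr)D^2,\\
\vartheta n+\tfrac43y^2(2G-n)&\geq\tfrac32y^2G-\tfrac58D^2,\\
-t\,g(\varpi',\eta)&\geq-\tfrac1{16}(D+4G+D^2),\\
-\tfrac38t^2|L|^2&\geq-\tfrac9{256}(10D+12G+D^2).
\end{align*}
Adding these and using $(1-2D)G\geq y^4G-D^2$, we obtain
\[
Q\geq\tfrac14D-\tfrac12D^{3/2}+2D^2+\tfrac34(1-2D)G\geq\tfrac15D+\tfrac34y^4G .
\]
If $D=G=0$, then $\zeta$, $L$ and $Q_0$ vanish, and $Q=q(\eps)\geq\frac23|\eps|^2$.
\end{proof}

\begin{proof}[Proof for $m=2$]
Write $\psi=c_+\phi^++c_-\phi^-$ with unit half spinors $\phi^\pm$ and $c_\pm=\sqrt{(1\pm s)/2}$. The half spinor spaces have real dimension four. So there is an oriented orthonormal frame with $a_3\phi^\pm=b_4\phi^\pm=\phi^\mp$. We may take $\nu=e_3$, and
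\[
y=2c_+c_-,\quad D=s^2,\quad T=ye_4,\quad a\zeta=s(c_+\phi^--c_-\phi^+).
\]
The forms $\xi$ of $\phi^+$ and $\phi^-$ are selfdual and anti--selfdual respectively, and both send $e_3$ to $e_4$. Hence $\xi=s\,e_1\wedge e_2+e_3\wedge e_4$. With $\Gamma=2G$ we get $\Omega_{12}=\Omega_{34}=1-\Gamma$ and
\[
-\ip W=(1+s)\Gamma,\quad N_3=y\Gamma,\quad N_4=0,\quad |N|^2=2y^2\Gamma,\quad n=y^2\Gamma .
\]
In case (II) it follows that $Q\geq\frac12|\eps|^2-\frac12|\eps||s|+\frac7{32}s^2$, which is positive definite.

In case (I) write $\eps_i=U_{ij}b_j\phi^-+U'_{ij}b_j\phi^+$. For $i\leq3$ put
\[
S_i=\tfrac12(U_{i4}+U_{4i}),\qquad R_i=\tfrac12(U_{i4}-U_{4i}),
\]
define $S'_i,R'_i$ likewise, and let $R_0=\frac12(U'_{12}-U'_{21})$. Since $W\phi^-=0$, the equation $\ip{f,\phi^-}=0$ reads $U_{12}-U_{21}=2R_3$. Thus
\[
\Pi_{12}=2(c_-R_3+c_+R_0),\quad \Lambda_{12}=2(c_-R_3-c_+R_0),\quad \Lambda_{i4}=2(c_-R_i-c_+R'_i).
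\]
The variable $R_0$ enters $q$ only through the term $(2+s)R_0^2$. Lemma \ref{quad}, applied to the other variables, gives
\[
q(\eps)\geq(2+s)R_0^2+\tfrac23R_3^2+\tfrac23\sum_{i=1}^3\bigl(S_i^2+R_i^2+S_i'^2+R_i'^2\bigr).
\]
We have $\ip{\eps_i,\phi^+}=S_i+R_i$, $\ip{\eps_i,\phi^-}=S'_i+R'_i$ and $yc_\pm=(1\pm s)c_\mp$. So (\ref{rho}) yields $Q=q(\eps)+\ell+Q_0$ with
\begin{align*}
\ell={}&sc_+R_0-\tfrac12sc_+\bigl[syS_3+(2+s)yR_3+(2-s-s^2)S'_3+(2-3s-s^2)R'_3\bigr]\\
&+\tfrac12\sum_{i=1}^3N_i\bigl[c_+(S_i+sR_i)-c_-(S'_i-sR'_i)\bigr],\\
Q_0={}&\tfrac14s^2(3+3s+2s^2)+(1+s)\bigl(1+\tfrac14sy^2\bigr)\Gamma .
\end{align*}
Complete the square in each variable. The loss from $R_0$ is $\frac{s^2(1+s)}{8(2+s)}\leq\frac1{32}s^2(2+s)$, and the loss quadratic in $N$ is at most $\frac3{32}(1+s^2)|N|^2$. Altogether
\begin{align*}
Q\geq Q_0&-\tfrac1{32}s^2(2+s)-\tfrac3{128}s^2\bigl(20-8s-25s^2+15s^3+13s^4+s^5\bigr)\\
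&-\tfrac3{64}y^2\Gamma\bigl(4+4s-6s^2-s^3+s^4\bigr),
\end{align*}
and consequently
\[
Q\geq\tfrac1{128}s^2\bigl[28+116s+139s^2-3s^3(15+13s+s^2)\bigr]+\tfrac12(1+s)\Gamma .
\]
The bracket is positive. For $s\geq0$ its last term is at least $-87s$. For $s\leq0$ that term is non--negative, and $116^2<4\cdot28\cdot139$. If $Q=0$, then $s=\Gamma=0$. Hence $\zeta=0$, $\ell=Q_0=0$ and finally $\eps=0$.
\end{proof}

\section{Proof of the main theorem}
We prove Theorems \ref{main} and \ref{twisted} together.

\subsection*{Approximate solutions}
The end $E$ is simply connected and $H^2(E;\mathbb Z)=0$. So over $E$ the spinor bundle is that of the unique spin structure, and $\nabla^c=\nabla+\frac\ii2B$ with $\dd B=\omega$.

A closed $2$--form $\beta=o(e^{-2(m+1)r})$ on $E$ has a continuous primitive with the same decay (cf.~\cite[Lemma 4]{Li2}, where this is credited to Herzlich). Indeed, the flow $\Phi_u$ of $\partial_r$ expands lengths by at most $Ce^{2u}$, so one can take $-\int_0^\infty\Phi_u^*(\beta(\partial_r,\cdot))\,\dd u$. Apply this to $\omega$ in case (I) and to $\omega-2\Omega_0$ in case (II). After a change of gauge, which we can take smooth by fine $C^1$ approximation, $B$ agrees up to $o(e^{-2(m+1)r})$ with $0$ in case (I), and with a fixed primitive of $2\Omega_0$ in case (II).

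Let $p$ range over a small open set $\mathcal U\subset S^{2m-1}$ and take the spinors of Lemma \ref{model}. In case (II) multiply them by the phase, smooth in $p$, which changes the potential $T$ into the fixed primitive. The map $A$ lifts to an isometry of the spinor bundles of $g_0$ and $g$, under which the spin connections differ by $O(|\nabla^0A|)$ (cf.~\cite{AnDa}). Transfer the spinors by $A$ and cut them off inside $E$. We obtain smooth spinor fields $\psi^0_p$ on $M$ with $|\psi^0_p|=h_p$ near infinity and, uniformly in $p$,
\begin{equation}\label{approx}
\Theta(\psi^0_p)=o(e^{-(2m+1)r}).
\end{equation}
Distance spheres have area $O(e^{2mr})$. So $\Theta(\psi_p^0)$ and $f(\psi^0_p)$ have an $L^2$ majorant independent of $p$.

\subsection*{The Dirac equation}
The Dirac operator $\mathsf D$ of $\nabla^c$ is essentially selfadjoint on $C_c^\infty$, because $M$ is complete (cf.~\cite[Ch.~II, \S5]{LaMi}). Let $\mathcal H$ be the domain of its closure. Our hypotheses bound $\frac14\scal+\frac12\hat\omega$ from below, so the graph norm controls the $W^{1,2}$ norm. The operator $\ii\mathsf D-\tau$ has an inverse $L^2\to\mathcal H$ of norm at most $1/\tau$ on $L^2$.

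In case (I), the identity $\ii a(T)=\chi b(T)$ gives $f(\psi)=\mathcal L\psi-\mathcal N(\psi)$ with
\[
\mathcal L=\ii\mathsf D-\tau-\tfrac k2\chi,\qquad \mathcal N(\psi)=\tfrac k2\chi(1-b(T))\psi .
\]
By a Neumann series, $\mathcal L^{-1}$ has norm at most $(m+\frac12)^{-1}\leq\frac25$. The derivative of $T$ with respect to $\psi$ is bounded by $2/|\psi|$, so $\mathcal N$ is $2$--Lipschitz. Hence
\[
\varphi\mapsto\mathcal L^{-1}\bigl(\mathcal N(\psi^0_p+\varphi)-\mathcal N(\psi^0_p)-f(\psi^0_p)\bigr)
\]
is a contraction of $L^2$, uniformly in $p$. In case (II) the same holds with $\mathcal L=\ii\mathsf D-\tau-\chi$ and $\mathcal N=0$. The fixed point $\varphi_p$ lies in $\mathcal H$, and by dominated convergence it depends continuously on $p$ in $L^2$. The spinor $\psi_p=\psi^0_p+\varphi_p$ satisfies $f=0$. It is non--trivial because $h_p\notin L^2(E)$.

Choose $\varphi_j\in C^\infty_c$ converging to $\varphi_p$ in $\mathcal H$, and apply Proposition \ref{integrated} to $\psi^j=\psi^0_p+\varphi_j$ on domains bounded by large spheres. By (\ref{approx}) the boundary term tends to zero. So
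\[
\int_MQ(\psi^j)\leq C\|f(\psi^j)\|_{L^2}\|\Theta(\psi^j)\|_{L^2}\longrightarrow0 .
\]
Along a subsequence, $(\varphi_j,\nabla^c\varphi_j)$ converges almost everywhere and has an $L^2$ majorant. We have $|Q|\leq C\Theta^2$, and $\nabla^c\psi_p=0$ almost everywhere on $\{\psi_p=0\}$. Dominated convergence therefore gives $\int_MQ(\psi_p)\leq0$. By Proposition \ref{positive}, $\psi_p$ satisfies $\eps=0$ and $\zeta=0$ almost everywhere, and then also $W\psi_p=f-a_i\eps_i=0$.

\subsection*{Rigidity}
In particular $|\nabla^c\psi_p|\leq C|\psi_p|$. So $\psi_p$ vanishes nowhere, and the equation $\eps=0$ shows that it is smooth. By Lemma \ref{alg}, $\nu_p:=Y$ is a unit vector field, $T=J\nu_p$ and $\xi=\nu_p\wedge T$. Now (\ref{deriv}) says that $\nu_p=\nabla\log|\psi_p|$, that $\nu_p$ solves (\ref{busemann}), and that $\nabla_XT=J\nabla_X\nu_p$. The last equation means
\begin{equation}\label{nablaJ}
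(\nabla_XJ)\nu_p=0 .
\end{equation}

Fix $x\in M$. The functions $|\psi_p|$ depend continuously on $p$ in $L^2_{\rm loc}$, and their logarithms have uniformly bounded gradients and Hessians. So $p\mapsto\nu_p(x)$ is continuous. It is also injective. For if $\nu_p(x)=\nu_{p'}(x)$, then $\nu_p=\nu_{p'}$ everywhere by (\ref{busemann}). Hence $|\psi_p|=c|\psi_{p'}|$ and $h_p-ch_{p'}\in L^2(E)$ for some $c>0$. This forces $|1-z\cdot\bar p|=c|1-z\cdot\bar p'|$ on the unit sphere, and so $p=p'$.

By invariance of domain, the vectors $\nu_p(x)$, $p\in\mathcal U$, fill an open subset of the unit sphere of $T_xM$. Therefore (\ref{nablaJ}) gives $\nabla J=0$. Differentiating (\ref{busemann}) expresses $R(X,X')\nu_p$ in terms of $g$, $J$ and $\nu_p$ by the same formula as on $\CH^m$. So $M$ is K\"ahler of constant holomorphic sectional curvature $-4$, and its universal cover is $\CH^m$.

By uniqueness for (\ref{busemann}), the lifts of the $\nu_p$ are gradients of Busemann functions. Their centres fill an open subset of the sphere at infinity, and each deck transformation fixes all of them. Thus the covering is trivial. \qed

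\section{Examples}
We prove Proposition \ref{sharp}. Write the round metric of $S^{2m-1}$ as $\theta^2+g_{FS}$, with $\theta$ the contact form. For positive functions $u,\alpha$ of $x\in(0,\infty)$ consider
\[
g=\frac{\dd x^2}{4u^2\alpha}+\alpha\,\theta^2+x\,g_{FS},\qquad \Omega=\frac{\dd x\wedge\theta}{2u}+\frac x2\,\dd\theta .
\]
The corresponding $J$ is a radial reparametrization of the standard complex structure. The model is $u=1$, $\alpha=\alpha_0=x+x^2$, with $x=\sinh^2r$. From $\dd\Omega=(1-u^{-1})x^{-1}\dd x\wedge\Omega$ and the Gauss and Riccati equations for the Berger spheres $\{x=\mathrm{const}\}$ one obtains
\begin{align*}
|\dd^*\Omega|={}&2(m-1)|u-1|\sqrt\alpha/x,\\
\scal={}&\frac{4m(m-1)}x-\frac{4u^2(x^{m-1}\alpha)''}{x^{m-1}}+\frac{2(m-1)(u^2-1)\alpha}{x^2}\\
&-4uu'\Bigl(\alpha'+\frac{2(m-1)\alpha}x\Bigr).
\end{align*}

Let $0\leq c\leq2$. Take $v,\beta_1,\beta_2\in C_c^\infty(0,\infty)$ with $|v|$ smooth and $\beta_i\geq0$ non--zero. Put $u=1+\delta v$, and solve
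\begin{equation}\label{ode}
\scal=-4m(m+1)+2c(m-1)\delta|v|\sqrt\alpha/x+\delta_1\beta_1+\delta_2\beta_2
\end{equation}
as an ordinary differential equation for $\alpha$, with $\alpha=\alpha_0$ near $0$. For small $(\delta,\delta_1,\delta_2)$ the solution exists, is positive and depends smoothly on the parameters. Beyond the supports it is
\[
\alpha=\alpha_0+x^{1-m}(\gamma_1x-\gamma_2)
\]
with constants $\gamma_1,\gamma_2$. So $g$ is a complete metric on $\mathbb R^{2m}$. Linearizing (\ref{ode}) gives, to first order in the parameters,
\[
4\gamma_j=\delta\,\mathcal I_j(v)-\int x^{m+j-2}(\delta_1\beta_1+\delta_2\beta_2)\,\dd x,\qquad j=1,2,
\]
where, after an integration by parts,
\begin{align*}
\mathcal I_1(v)&=\int x^{m-1}\bigl(-4(m+1)v-2c(m-1)|v|+O(|v|/x)\bigr)\dd x,\\
\mathcal I_2(v)&=\int x^{m}\bigl(4(m-1)v-2c(m-1)|v|+O(|v|/x)\bigr)\dd x .
\end{align*}
Fix a non--zero bump function $\beta\geq0$ supported in $[1,2]$.

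(i) Let $c<2$ and $v=-R^{-m}\beta(x/R)+R^{-3m-1}\beta(x/R^3)$. As $R\to\infty$, both $\mathcal I_1(v)$ and $R^{-2}\mathcal I_2(v)$ have positive limits. Fix $R$ large, and choose $\beta_1$ and $\beta_2$ supported to the left and to the right of $\mathcal I_2/\mathcal I_1$. By the implicit function theorem, $\gamma_1=\gamma_2=0$ is solved by functions $\delta_i(\delta)$, and the choice of supports gives $\delta_i'(0)>0$. For small $\delta>0$ the structure agrees with $\CH^m$ outside a compact set and satisfies the required inequality.

(ii) Let $c=2$ and $v=-\beta(x/R)$. Then $\mathcal I_1(v)>0$ for large $R$. Put $\delta_2=0$ and solve $\gamma_1=0$ for $\delta_1(\delta)$. Again $\delta_1'(0)>0$, so (\ref{ineq}) holds for small $\delta>0$. Near infinity $\alpha=\alpha_0-\gamma_2x^{1-m}$. Hence the left hand side of (\ref{decay}) is $O(x^{-m-1})=O(e^{-2(m+1)r})$.

In both cases the scalar curvature is not constant, so $g$ is not isometric to $\CH^m$. \qed

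\end{document}
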